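\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,theorem,latexsym}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
{\theorembodyfont{\rmfamily} \newtheorem{rem}[theo]{Remark}}
{\theorembodyfont{\rmfamily} \newtheorem{ex}[theo]{Example}}
\newenvironment{pf}{\noindent{\bf Proof.}\ }{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\newcommand{\D}{\mathsf{D}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\RHom}{R\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}

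\begin{document}
\title{Twisting Arbitrary Fourier--Mukai Equivalences\\ and the Existence of Dual Gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ben-Bassat showed that a relative Fourier--Mukai equivalence of compact
complex manifolds, whose kernel is a flat sheaf over a flat fibration, can
be twisted by any gerbe compatible with it. We prove this for arbitrary
complex spaces, arbitrary maps to the base, and kernels that are
complexes, as he predicted. We then analyze the remaining hypothesis of
compatibility. A line bundle is compatible if its first Chern class
vanishes on the supports of the transforms of points, and only if it is
torsion there. Neither implication can be reversed. Automorphisms isotopic
to the identity are always compatible, and on a projective fibration the
compatibility of a general twist is a numerical condition up to finite
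index. As an application we obtain Donagi--Pantev duality for torus
fibrations without assuming a bi-extension structure along the singular
fibers.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that two spaces $X$ and $Y$ over a base $B$ are related by a
Fourier--Mukai equivalence $\Phi$ with kernel $\cP$ on $X\times_BY$. Cut
$X$ into the pieces lying over an open cover $\{U_i\}$ of $B$, and
reassemble it using automorphisms $f_{ij}$ and line bundles $L_{ij}$ on
the overlaps. The result is a gerbe $\fX$ on a twisted version of $X$. Can
$Y$ be reassembled so that the equivalence survives?

The main theorem of Ben-Bassat \cite{BB} says that it can, under two kinds
of hypotheses. The first kind is geometric: $X$ and $Y$ are compact
manifolds, $Y\to B$ is flat, and $\cP$ is a sheaf flat over $Y$. The
second is that $\fX$ be {\it $\Phi$-compatible}, which means that $\Phi$
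conjugates each gluing functor $L_{ij}\otimes f_{ij}^*$ into a functor of
the same shape. In \cite[\S7]{BB} it is predicted that the geometric
hypotheses are unnecessary. Our first result, proven as Theorem
\ref{theo:main}, confirms this.

\begin{theo}\label{theo:A}
Let $\pi:X\to B$ and $\rho:Y\to B$ be any morphisms of complex spaces. Let
$\cP\in\D^b_c(X\times_BY)$ give an equivalence
$\Phi:\D^b_c(Y)\to\D^b_c(X)$, or only an equivalence of the subcategories
of compactly supported objects. Then every $\Phi$-compatible gerbe $\fX$
on a twisted version of $X$ has a $\Phi$-dual gerbe $\fY$ on a twisted
version of $Y$, and $\cP$ glues to a twisted complex which gives an
equivalence
\[
\widetilde\Phi:\D^b_c(\fY,-1)\to\D^b_c(\fX,-1).
\]
\end{theo}

The real restriction is therefore compatibility. Our main result, proven
as Theorem \ref{theo:criterion}, turns it into topology. For $y\in Y$ let
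$W_y\subset X$ be the support of $\Phi(\CC_y)$. It is a compact analytic
subset of a fiber of $\pi$.

\begin{theo}\label{theo:B}
In the situation of Theorem \ref{theo:A}, consider a presentation of a
gerbe in which the $f_{ij}$ are locally isotopic to the identity, and
consider the classes
\[
c_1(L_{ij})|_{W_y}\in H^2(W_y,\ZZ),\qquad \rho(y)\in U_{ij}.
\]
If they all vanish, the presentation is $\Phi$-compatible, so the gerbe
has a derived equivalent dual. Conversely, if the presentation is
$\Phi$-compatible, they are all torsion.
\end{theo}

No projectivity or K\"ahler assumption is made. When the groups
$H^2(W_y,\ZZ)$ are torsion free, for instance when the fibers of $\pi$ are
curves, the condition is necessary and sufficient. In general it is so
after passing to a power of the gerbe, which for compact $Y$ depends only
on $\cP$. Examples \ref{ex:quintic} and \ref{ex:enriques} show that a
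non-zero torsion class can go either way.

For unrestricted $f_{ij}$ we prove the following as Theorem
\ref{theo:numerical}. The notion of numerical compatibility (Definition
\ref{defi:num}) depends only on the action of a pair $(f,L)$ on numerical
classes of sheaves.

\begin{theo}\label{theo:C}
Suppose that $\pi$ is projective near $b\in B$. Then the group of germs at
$b$ of $\Phi$-compatible pairs $(f,L)$ has finite index in the group of
numerically $\Phi$-compatible germs.
\end{theo}

Dualities between torsors and gerbes were established for genus one
fibrations by C\u{a}ld\u{a}raru \cite{Ca} and by Donagi and Pantev
\cite{DP}, whose conjecture was proven in \cite{BB}. That paper also
contains a second version of its main theorem. It allows singular and
non-compact spaces, but it needs both maps to be proper and flat, and both
$\cP$ and a given inverse kernel to be shifted sheaves flat over both
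factors. In the algebraic setting, Antieau, Krashen and Ward \cite{AKW}
studied torsors under abelian schemes through descent of dg categories.
Hartlieb and Shah \cite{HS} recently twisted Poincar\'e sheaves on abelian
fibrations with singular fibers. In both \cite{BB} and \cite{HS},
compatibility is obtained from a theorem of the square for $\cP$, which is
part of the hypotheses.

The closest ancestor of Theorem \ref{theo:B} is Rouquier's theorem
\cite[Th\'eor\`eme 4.18]{Ro} that
$\operatorname{Aut}^0\ltimes\operatorname{Pic}^0$ is a derived invariant
of smooth projective varieties; see \cite{LO,Ol} for refinements to stacks
and gerbes. For $B$ a point it gives the compatibility of $L$ when
$c_1(L)$ vanishes on all of $X$. We ask for vanishing only on each $W_y$
separately. Then $L$ need not lie in any connected group acting on the
category, and a different argument is required. The converse half of
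Theorem \ref{theo:B} extends the observation, used by Kawamata \cite{Ka},
that the canonical bundle is numerically trivial on the sets $W_y$. To our
knowledge Theorems \ref{theo:B} and \ref{theo:C} are new even for smooth
projective varieties over a point.

Section \ref{sec:application} applies the results to torus fibrations, and
the last section lists what remains open.

\section{Notation and Conventions}
\subsection{Basic Information}

Complex spaces are Hausdorff, second countable and finite dimensional.
They need not be reduced, and they carry the classical topology. A Zariski
open set is the complement of a closed analytic subset. We write
$\D^*_c(X)$ for the derived category of complexes of $\cO_X$-modules with
coherent cohomology, and $\D^b_{cs}(X)\subset\D^b_c(X)$ for the objects
with compact support. All functors applied to complexes are derived. For
$U\subset B$ we put $X_U=\pi^{-1}(U)$ and $Y_U=\rho^{-1}(U)$. We regard
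$\cP$ as a complex on $X\times Y$, with projections $p$ and $q$, so that
\[
\Phi(S)=p_*(\cP\otimes q^*S).
\]
The hypotheses of Theorem \ref{theo:A} are in force throughout, and
$W=\supp\cP$.

\subsection{Presentations of Gerbes on Twisted Fibrations}

A {\it pair} over an open set $U\subset B$ is $\gamma=(f,L)$, where $f$ is
an automorphism of $X_U$ over $U$ and $L$ is a line bundle on $X_U$. We
identify it with the functor $L\otimes f^*(-)$, and compose pairs as
functors. We call $f$ {\it isotopic to the identity} if there are a
connected complex manifold $T$ and an automorphism of $X_U\times T$ over
$U\times T$ whose members $f_t$ include both $f$ and the identity. It is
{\it locally} so if this holds over the members of an open cover of $U$.

Following \cite{BB}, a {\it presentation} consists of an open cover
$\{U_i\}$ of $B$, pairs $\gamma_{ij}=(f_{ij},L_{ij})$ over $U_{ij}$ with
$f_{ij}f_{jk}=f_{ik}$, and isomorphisms
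$\theta_{ijk}:L_{jk}\otimes f_{jk}^*L_{ij}\to L_{ik}$ such that
\begin{equation}\label{eqn:tetra}
\theta_{ijl}\circ(\theta_{jkl}\otimes1)
=\theta_{ikl}\circ(1\otimes f_{kl}^*\theta_{ijk}).
\end{equation}
We omit the units, which are determined by the $\theta_{iii}$. The
$f_{ij}$ define a twisted version $X_f\to B$ of $X$, and the remaining
data define a gerbe $\fX$ on $X_f$. A sheaf of weight $-1$ on $\fX$ is a
collection of sheaves $S_i$ on $X_{U_i}$ with isomorphisms
$\gamma_{ij}S_i\to S_j$ compatible with $\theta$.

\begin{defi}[\cite{BB}]
A pair $\gamma$ over $U$ is $\Phi$-compatible if
$\gamma\circ\Phi_U\cong\Phi_U\circ\delta$ for some pair $\delta=(g,M)$ on
$Y_U$. Here $\Phi_U$ is the transform with kernel
$\cP_U=\cP|_{X_U\times Y_U}$. A presentation is $\Phi$-compatible if all
the $\gamma_{ij}$ are, and a gerbe is $\Phi$-compatible if it has such a
presentation.
\end{defi}

\section{Basic Techniques}
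\subsection{Families and Kernels}

The facts in this subsection are standard. For $K\in\D^-_c(M\times T)$ we
write $K_t$ for the derived restriction to $M\times\{t\}$, $K^\dagger$ for
the transposed object on $T\times M$, and $\Phi_K$ for the transform from
$T$ to $M$. Thus $\Phi_K(\CC_t)=K_t$. By Nakayama's lemma, $\supp K_t$ is
the fiber of $\supp K$ over $t$.

\begin{itemize}
\item[(F1)] If $K$ is supported on a closed set proper over $T$, its
direct image lies in $\D^-_c(T)$, by Grauert's theorem. The projection
formula holds for objects of $\D^-_c(T)$, as one sees from local free
resolutions. Hence the direct image commutes with restriction to points,
and so by Nakayama's lemma with every base change.

\item[(F2)] Let $K$ be bounded. If the stalk of $K_t$ at $m$ has
cohomology in degrees $[a,b]$, then $K_{(m,t)}$ has Tor-amplitude in
$[a,b]$ over $\cO_{T,t}$. This is the local criterion of flatness; compare
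\cite[Lemma 4.3]{Br2}. If all the $K_t$ are bounded, then $K$ has finite
Tor-amplitude over $T$. The bound is uniform because, by the
Auslander--Buchsbaum formula, the cohomology of $K_t$ starts at most
$\dim T$ degrees below that of $K$.

\item[(F3)] Every complex space $M$ has a dualizing complex
$\omega_M\in\D^b_c(M)$, compatible with restriction to open sets. The
functor $\DD=\RHom(-,\omega_M)$ is an involution which exchanges $\D^+_c$
with $\D^-_c$ and commutes with proper direct images. For
$E\in\D^-_c(M)$ supported on a compact set, there is a natural isomorphism
$\Hom(E,\omega_M)\cong H^0(M,E)^\vee$. See \cite{RR,RRV}.
\end{itemize}

A {\it family} on $M$ parametrized by $T$ is an object of
$\D^b_c(M\times T)$ whose support is proper over $T$. A {\it kernel} is an
object of $\D^b_c(M\times N)$ which has proper support and finite
Tor-amplitude over both factors. By (F1), the convolution $*$ is
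associative on objects of $\D^-_c$ with support proper over the second
factor, and it corresponds to composition of transforms. If $K$ is a
kernel and $E$ is a family, then $K*E$ is a family, and
$(K*E)_t=\Phi_K(E_t)$. These assertions about convolution are checked
locally, so they hold for twisted complexes as well.

\begin{lem}\label{lem:graph}
Let $E$ be a family on $M$ parametrized by $T$. The set $T^0$ of those $t$
for which $E_t\cong\CC_m$ for some $m\in M$ is Zariski open. Over $T^0$,
the family $E$ is a line bundle on the graph of a morphism $T^0\to M$.
\end{lem}

\begin{pf}
Remove from $T$ the images of the supports of the $\cH^i(E)$ with
$i\neq0$, the points over which $\supp E$ has positive dimension, and the
points at which the direct image sheaf $N$ of $\cH^0(E)$ is not
invertible. These are closed analytic subsets, and by (F2) they miss
$T^0$. Over what remains, $E$ is a sheaf, and the subspace $Z$ defined by
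its annihilator is finite over $T$. The direct image of $\cO_Z$ is an
$\cO_T$-subalgebra of $\mathcal{E}nd(N)=\cO_T$. So $Z$ is a graph, and $E$
is a line bundle on it.
\end{pf}

\subsection{The Inverse Kernel}

We have assumed nothing about $\cP$ except that it gives an equivalence.
The next proposition shows that the properness and finiteness needed to
localize $\Phi$ follow from this. Put
\[
\cP'=\DD(\cP\otimes p^*\omega_X)^\dagger,\qquad
\cP''=\DD(\cP\otimes q^*\omega_Y)^\dagger .
\]

\begin{prop}\label{prop:inverse}
The complex $\cP$ is a kernel. Each of $\cP*\cP'$ and $\cP''*\cP$ is a
line bundle on the graph of an automorphism. There is a kernel $\cQ$,
supported on the transpose of $W$, with $\cP*\cQ\cong\cO_\Delta$ and
$\cQ*\cP\cong\cO_\Delta$.
\end{prop}

\begin{pf}
{\it Step 1: reduction to compact supports.} An object $E\in\D^b_c(X)$ has
compact support if and only if $\Hom(E,F)$ is finite dimensional for all
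$F\in\D^b_c(X)$. One direction is the Cartan--Serre theorem. For the
other, a non-compact support contains an infinite closed discrete set
$\{x_k\}$ on which the top degree $n$ of the stalk cohomology is constant,
and we take $F=\bigoplus_k\CC_{x_k}[-n]$. So in either case of the
hypothesis, $\Phi:\D^b_{cs}(Y)\to\D^b_{cs}(X)$ is an equivalence. We use
nothing else below.

\smallskip
{\it Step 2: properness over $Y$.} The object $\cP_y=\Phi(\CC_y)$ is
bounded, has compact support, and has only scalar endomorphisms. So $\cP$
has finite Tor-amplitude over $Y$, and the fiber $W_y$ of $W$ is compact,
connected and non-empty. Choose a relatively compact open neighborhood
$\Omega$ of this fiber in $W$, and put $V=Y\setminus q(\partial\Omega)$.
Then $W'=\Omega\cap q^{-1}(V)$ is open and closed in $W\cap q^{-1}(V)$,
and is proper over $V$. Thus $q(W')$ is analytic in $V$.

Suppose that $q(W')$ is not a neighborhood of $y$. Then a non-nilpotent
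$u\in\cO_{Y,y}$ vanishes on it. Near the compact fiber, a power of $u$
kills the cohomology sheaves of $\cP$, so a further power $u^N$ acts as
zero on $\cP$ there. Hence $\Phi$ sends multiplication by $u^N$ on
$\cO_Y/\mathfrak m_y^n$ to zero, for every $n$. As $\Phi$ is faithful,
$u^N\in\bigcap_n\mathfrak m_y^n=0$, a contradiction. Therefore every
nearby fiber $W_{y'}$ meets $W'$. Being connected, it lies in $W'$. So $W$
is proper over $Y$.

\smallskip
{\it Step 3: symmetry.} Let $\Phi^\dagger$ be the transform with kernel
$\cP^\dagger$. By Step 2 it maps $\D^b_{cs}(X)$ to $\D^-_c(Y)$. For
$S\in\D^b_{cs}(Y)$ and $G\in\D^b_{cs}(X)$, (F1) and (F3) give natural
isomorphisms
\[
\Hom(\Phi S,G)\cong H^0(X\times Y,\cP\otimes q^*S\otimes p^*\DD G)^\vee
\cong\Hom(S,\DD\Phi^\dagger\DD G).
\]
We obtain a natural morphism $\Phi^{-1}G\to\DD\Phi^\dagger\DD G$ whose
cone $C\in\D^+_c(Y)$ receives no non-zero map from any $\CC_y[i]$. Then
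all derived fibers of $\DD C\in\D^-_c(Y)$ vanish, so $C=0$. Hence
$\Phi^\dagger\cong\DD\Phi^{-1}\DD$ is an equivalence
$\D^b_{cs}(X)\to\D^b_{cs}(Y)$. Step 2 now applies to $\cP^\dagger$, and
$\cP$ is a kernel.

\smallskip
{\it Step 4: inversion.} Since $\cP$ has finite Tor-amplitude over $X$,
the complex $\cP'$ is bounded, and for $G\in\D^b_c(X)$ we have
\[
\DD(\cP'^\dagger\otimes p^*G)=\RHom(p^*G,\cP\otimes p^*\omega_X)
\cong\cP\otimes p^*\DD G.
\]
Let $G$ have finite length. Dualizing and pushing forward to $Y$ gives
$\Phi_{\cP'}G\cong\DD\Phi^\dagger\DD G\cong\Phi^{-1}G$. So the family
$K=\cP*\cP'$ satisfies $\Phi_KG\cong G$. By Lemma \ref{lem:graph}, $K$ is
a line bundle on the graph of a morphism $h:X\to X$ which fixes every
point. Taking $G=\cO_X/\mathfrak m_x^2$, we see that $h_*G$ is a cyclic
module. So $h^*:\cO_{X,x}\to\cO_{X,x}$ is surjective modulo
$\mathfrak m_x^2$, and hence surjective. A surjective endomorphism of a
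Noetherian ring is bijective. Thus $h$ is an automorphism, and
$\cQ=\cP'*K^{-1}$ is a right inverse of $\cP$. It has finite Tor-amplitude
over $X$ by (F2).

The same argument for $\cP^\dagger$ proves the claim about $\cP''*\cP$,
and gives a left inverse with finite Tor-amplitude over $Y$. By
associativity the two inverses are isomorphic.
\end{pf}

Both $\cP$ and $\cQ$ are supported on the fiber product. So $\cP_U$ and
$\cQ_U$ are inverse kernels for every open $U\subset B$, and our
hypotheses are stable under shrinking $B$.

We call an object of $\D^b_c(X)$ a {\it point object} if it is isomorphic
to some $\cP_y$. The point $y$ is then unique. Lemma \ref{lem:graph},
applied to $\cQ*E$, gives the following.

\begin{cor}\label{cor:points}
For a family $E$ on $X$ parametrized by $T$, the set of $t$ for which
$E_t$ is a point object is Zariski open. On this set,
$E_t\cong\cP_{h(t)}$ for a holomorphic map $h$ to $Y$.
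\end{cor}

\section{Twisted Derived Equivalences}
\subsection{The Dual Presentation}

For pairs $\gamma=(f,L)$ on $X_U$ and $\delta=(g,M)$ on $Y_U$, put
\[
(\gamma,\delta)K=(L\boxtimes M^{-1})\otimes(f\times g)^*K .
\]
Its transform is $\gamma\circ\Phi_K\circ\delta^{-1}$. Convolution with
$\cP_U$ is fully faithful on families, and it sends $\Delta_*M$ to
$\cP_U\otimes q^*M$. So for line bundles $M,M'$ on $Y_U$,
\begin{equation}\label{eqn:simple}
\Ext^n(\cP_U\otimes q^*M,\cP_U\otimes q^*M')=
\begin{cases}0,&n<0,\\ \Hom(M,M'),&n=0.\end{cases}
\end{equation}

\begin{lem}\label{lem:pointwise}
For a pair $\gamma$ over $U$ the following are equivalent.
\begin{itemize}
\item[(i)] $\gamma$ is $\Phi$-compatible.
\item[(ii)] $\gamma\cP_y$ and $\gamma^{-1}\cP_y$ are point objects for all
$y\in Y_U$.
\item[(iii)] $(\gamma,\delta)\cP_U\cong\cP_U$ for some pair
$\delta=(g,M)$ on $Y_U$.
\end{itemize}
The automorphism $g$ and the isomorphism class of $M$ are determined by
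$\gamma$.
\end{lem}

\begin{pf}
Clearly (iii) implies (i), and (i) implies (ii). Assume (ii). By Lemma
\ref{lem:graph}, the kernels $\cQ_U*(\gamma^{\pm1},1)\cP_U$ are line
bundles on graphs. They are inverse to one another, so these are graphs of
automorphisms. The first kernel is thus the kernel of a unique functor
$\delta=M\otimes g^*$. Convolving with $\cP_U$, we see that this property
of $\delta$ is equivalent to $(\gamma,\delta)\cP_U\cong\cP_U$.

It remains to check that $\rho g=\rho$. On points this follows from the
supports. Let $u$ be a function on an open set $V\subset U$. Then
$u\pi-u\rho$ acts as zero on $\cP_V$. So $u\pi-u\rho g$ acts as zero on
$(\gamma,\delta)\cP_V\cong\cP_V$. By (\ref{eqn:simple}),
$u\rho=u\rho g$.
\end{pf}

In particular compatibility is local on $B$, and is preserved by
composition and inversion. We call $\delta$ the {\it dual} of $\gamma$.

Now take a $\Phi$-compatible presentation $(\gamma_{ij},\theta_{ijk})$ of
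$\fX$. Choose duals $\delta_{ij}=(g_{ij},M_{ij})$ and isomorphisms
$\varphi_{ij}:(\gamma_{ij},\delta_{ij})\cP\to\cP$ over $U_{ij}$.
Uniqueness of duals gives $g_{ij}g_{jk}=g_{ik}$. By (\ref{eqn:simple})
there is a unique isomorphism
$\tau_{ijk}:M_{jk}\otimes g_{jk}^*M_{ij}\to M_{ik}$ such that
\begin{equation}\label{eqn:cocycle}
\varphi_{jk}\circ(\gamma_{jk},\delta_{jk})(\varphi_{ij})
=\varphi_{ik}\circ(\theta_{ijk}\boxtimes\tau_{ijk}^{\otimes-1}).
\end{equation}
Over $U_{ijkl}$, the composite of $\varphi_{ij}$, $\varphi_{jk}$ and
$\varphi_{kl}$ can be reduced to $\varphi_{il}$ in two ways using
(\ref{eqn:cocycle}). The contributions of $\theta$ agree by
(\ref{eqn:tetra}). So those of $\tau$ agree by (\ref{eqn:simple}), that
is, $\tau$ satisfies (\ref{eqn:tetra}).

Thus $(\delta_{ij},\tau_{ijk})$ presents a gerbe $\fY$ on $Y_g$. Other
choices of the $\varphi_{ij}$ give strongly equivalent presentations. On
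the level of functors, (\ref{eqn:cocycle}) says that $\tau$ is the
conjugate of $\theta$ by $\Phi$. So $\fY$ is the {\it $\Phi$-dual} gerbe
of \cite{BB}.

\subsection{The Twisted Kernel}

The isomorphisms $\varphi_{ij}$ live in derived categories, so they do not
glue $\cP$ automatically. We use the vanishing of negative $\Ext$ groups
in the manner of \cite[\S3.2]{BBD}, working locally on $B$ rather than on
$X\times Y$.

\begin{theo}\label{theo:main}
There is a kernel $\widetilde\cP$ of weight $(-1,1)$ on $\fX\times\fY$,
supported on $X_f\times_BY_g$, which over each $U_i$ is isomorphic to
$\cP_{U_i}$. Its transform is an equivalence
\[
\widetilde\Phi:\D^b_c(\fY,-1)\to\D^b_c(\fX,-1),
\]
and the same holds for $\D^-_c$ and $\D^b_{cs}$.
\end{theo}

\begin{pf}
For $U\subset B$ open, put $Z_U=(X_f)_U\times(Y_g)_U$. Let
$\mathcal K(U)$ be the groupoid of complexes of weight $(-1,1)$ on $Z_U$
which are supported on the fiber product and are, locally on $U$,
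isomorphic to $\cP$ in the charts of the presentations. We claim that
$\mathcal K$ is a stack on $B$.

For $E,F\in\mathcal K(U)$, the complex $\RHom(E,F)$ is untwisted, bounded
below, and supported on the fiber product. Its direct image $\mathcal R$
on $U$ satisfies $H^n(V,\mathcal R)=\Ext^n(E|_{Z_V},F|_{Z_V})$. By
(\ref{eqn:simple}), $\mathcal R$ has no cohomology sheaves in negative
degrees. So $V\mapsto\Hom(E|_{Z_V},F|_{Z_V})$ is the sheaf
$\cH^0(\mathcal R)$, and morphisms glue.

Objects $E_1,E_2$ over two open sets, identified with $E_{12}$ over the
intersection, glue to the cone of $j_!E_{12}\to j_!E_1\oplus j_!E_2$.
Here $j_!$ denotes extension by zero. Since morphisms glue, induction
shows that objects glue along finite covers. They also glue along disjoint
unions. As $B$ is metrizable and finite dimensional, every open cover has
a refinement consisting of finitely many collections of pairwise disjoint
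open sets. This proves the claim.

By (\ref{eqn:cocycle}), the $\cP_{U_i}$ and $\varphi_{ij}$ form a descent
datum in $\mathcal K$. Let $\widetilde\cP$ be the resulting object. Define
$\widetilde\cP'$ and $\widetilde\cP''$ by the same formulas as $\cP'$ and
$\cP''$. These formulas and the convolutions commute with restriction to
the $U_i$. By Proposition \ref{prop:inverse}, each of
$\widetilde\cP*\widetilde\cP'$ and $\widetilde\cP''*\widetilde\cP$ is
therefore a twisted line bundle on the graph of an automorphism. The
transform of such an object is an autoequivalence of the abelian category
of twisted sheaves, and so of each derived category in the statement.
Hence $\widetilde\Phi$ has both a right and a left inverse.
\end{pf}

\begin{rem}
We used that $\cP$ is a complex on $X\times_BY$, rather than merely
supported there, only to prove $\rho g=\rho$. So for reduced $X$ and $Y$
we may take any $\cP\in\D^b_c(X\times Y)$ with support in the fiber
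product. Note also that, by Lemma \ref{lem:pointwise}(iii), a kernel which
equals $\cP$ in the charts can exist only for a compatible presentation.
\end{rem}

\section{A Topological Criterion for Compatibility}
\subsection{The Sufficient Condition}

A limit of point objects need not be a point object, because limits of
complexes are not unique. The following lemma lets us identify two limits,
provided that we can move both of them into $Y$ at once.

\begin{lem}\label{lem:separation}
Let $E$ be a family on $X$ parametrized by $T$. Suppose that $t_n\to t$
and $E_{t_n}\cong\cP_{y_n}$. Then, after passing to a subsequence, $y_n$
converges to a point $z$. Let $\gamma$ consist of an automorphism and a
line bundle on an open set $\Omega\subset X$ containing
$\supp E_t\cup W_z$. If $\gamma E_t$ and $\gamma\cP_z$ are both point
objects, then $E_t\cong\cP_z$.
\end{lem}

\begin{pf}
The non-empty sets $W_{y_n}=\supp E_{t_n}$ lie in one compact subset of
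$X$, and $W$ is proper over $X$. So the $y_n$ lie in a compact set.

For parameters near $t$ and $z$, the supports of $E$ and $\cP$ lie in
$\Omega$, so $\gamma E$ and $\gamma\cP$ are families there. Corollary
\ref{cor:points} gives continuous maps $h$ and $h'$ to $Y$, defined near
$t$ and near $z$, with $h(t_n)=h'(y_n)$ for large $n$. As $Y$ is
Hausdorff, $h(t)=h'(z)$. So $\gamma E_t\cong\gamma\cP_z$.
\end{pf}

\begin{prop}\label{prop:sufficient}
Let $(f,L)$ be a pair over $U$. Suppose that $f$ is locally isotopic to
the identity, and that $c_1(L)|_{W_y}=0$ in $H^2(W_y,\ZZ)$ for all
$y\in Y_U$. Then $(f,L)$ is $\Phi$-compatible.
\end{prop}

\begin{pf}
We may assume that $U=B$, and treat $L$ and $f$ separately. The hypotheses
pass to $L^{-1}$ and $f^{-1}$. So by Lemma \ref{lem:pointwise} it suffices
to show that $L\otimes\cP_y$ and $f^*\cP_y$ are point objects.

Since $W_y$ is compact, $c_1(L)$ vanishes on an open neighborhood $\Omega$
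of $W_y$. By the exponential sequence, $L|_\Omega=\exp(\xi)$ for some
$\xi\in H^1(\Omega,\cO)$. Consider the family
\[
E_t=\exp(t\xi)\otimes\cP_y,\qquad t\in\CC .
\]
It has the point object $E_0$ as a member. By Corollary \ref{cor:points},
$E_t$ is a point object for $t$ outside a discrete set. By Lemma
\ref{lem:separation} we can choose $t_n\to1$ with
$E_{t_n}\cong\cP_{y_n}$ and $y_n\to z$. We have $W_{y_n}=W_y$, and $W$ is
closed. Hence $W_y\subset W_z$.

The class $\xi$ may not extend over $W_z$. However, the hypothesis at $z$
provides another logarithm $\xi'$ of $L$, on a neighborhood of $W_z$.
Consider the two families
\[
\exp(-s\xi')\otimes E_1\qquad\text{and}\qquad
\exp(-s\xi')\otimes\cP_z,\qquad s\in\CC .
\]
The first is the point object $\cP_y$ at $s=1$, and the second is a point
object at $s=0$. So both are point objects for $s$ outside a discrete set.
Apply Lemma \ref{lem:separation} with $\gamma=\exp(-s\xi')$ for one such
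$s$. It gives $L\otimes\cP_y=E_1\cong\cP_z$.

For $f$ we shrink $B$, so that $f=f_{t_1}$ and $1=f_{t_0}$ belong to one
family over a connected manifold $T$. The objects $E_t=f_t^*\cP_y$ are
point objects on a dense Zariski open set. Approaching $t_1$ through this
set, we obtain a limit point $z$ as before. Put
$\gamma_s=f_s^*\circ(f^*)^{-1}$. Then $\gamma_sE_{t_1}$ is a point object
at $s=t_0$, and $\gamma_s\cP_z$ is one at $s=t_1$. So both are point
objects for general $s$, and $f^*\cP_y\cong\cP_z$ by Lemma
\ref{lem:separation}.
\end{pf}

\subsection{The Necessary Condition}

The set $W_y$ may be singular and far from algebraic, so we cannot test
$c_1(L)$ on curves. Instead we place infinitely many powers of $L$ in a
single family of line bundles on a simplicial resolution of $W_y$.

\begin{prop}\label{prop:necessary}
If the pair $(1,L)$ over $U$ is $\Phi$-compatible, then $c_1(L)|_{W_y}$ is
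torsion for every $y\in Y_U$.
\end{prop}

\begin{pf}
{\it Step 1: a compact parameter space.} Write
$L^n\otimes\cP_y\cong\cP_{y_n}$ for $n\in\ZZ$, and fix $x\in W_y$. All the
$y_n$ lie in the compact analytic set $\{y':x\in W_{y'}\}$. Choose a
minimal closed analytic subset of it which contains $y_n$ for an infinite
set $I$ of indices. This subset is irreducible. Let $Z$ be a resolution of
it, and lift $y_n$ to $z_n\in Z$ for $n\in I$. Then $Z$ is a compact
connected manifold, and each proper analytic subset of $Z$ contains $z_n$
for only finitely many $n$.

\smallskip
{\it Step 2: a simplicial resolution.} By resolution of singularities,
there is a proper hypercovering $V_\bullet\to W_y$ whose terms are compact
complex manifolds. The map $H^2(W_y,\ZZ)\to H^2(V_\bullet,\ZZ)$ is an
isomorphism \cite[5.3.5, 6.2.5]{De}. A line bundle on $V_\bullet$ is a
line bundle $N$ on $V_0$, with a trivialization $\phi$ of
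$\partial N=d_0^*N\otimes d_1^*N^{-1}$ on $V_1$, such that the function
\[
\partial\phi=d_0^*\phi\cdot(d_1^*\phi)^{-1}\cdot d_2^*\phi
\]
on $V_2$ equals $1$. It has a Chern class in $H^2(V_\bullet,\ZZ)$.

\smallskip
{\it Step 3: interpolation on $V_0$.} Let $V$ be a connected component of
$V_0$. Let $E$ be the pullback of $\cP_y$ to $V$, and let $\mathcal E$ be
the pullback of $\cP$ to $V\times Z$. At every point of $V$, the top
cohomology of $E$ lies in a degree in which $\cP_y$ has cohomology. So the
supports of finitely many $\cH^i(E)$ cover $V$, and some $\cH^i(E)$ has
rank $r>0$.

By generic flatness \cite{Fr}, the sheaves $\cH^j(\mathcal E)$ with
$j\geq i$ are flat over a dense Zariski open subset of $Z$. There the
formation of $\cH^i(\mathcal E)$, and of its determinant, commutes with
restriction to $V\times\{z\}$. Since $\mathcal E_{z_n}\cong L^n\otimes E$,
the line bundle $\det\cH^i(\mathcal E)\otimes\det\cH^i(E)^{-1}$ restricts
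to $L^{rn}$ on $V\times\{z_n\}$ for almost all $n\in I$. Taking powers, we
can make $r$ the same on all components. After discarding finitely many
indices, we have a line bundle $\Lambda$ on $V_0\times Z$ with
\[
\Lambda_{z_n}\cong L^{rn}|_{V_0},\qquad n\in I .
\]

{\it Step 4: descent data.} The bundle $\partial\Lambda_z$ is trivial for
$z=z_n$. On a compact connected manifold, a line bundle is trivial exactly
when both it and its dual have non-zero sections. By semicontinuity,
$\partial\Lambda_z$ is therefore trivial for all $z\in Z$. Put
$\mathbb T_k=H^0(V_k,\CC^\times)$, an algebraic torus. By Grauert's base
change theorem, the trivializations $\phi$ of the bundles
$\partial\Lambda_z$ form a holomorphic principal $\mathbb T_1$-bundle over
$Z$.

The equivariant map $\phi\mapsto\partial\phi$ induces a holomorphic map
from $Z$ to the affine variety $\mathbb T_2/\partial\mathbb T_1$. This map
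is constant. Its value at $z_n$ is $1$, because $L^{rn}$ comes from $W_y$.
Hence $\mathcal T=\{\phi:\partial\phi=1\}$ is a principal bundle over $Z$
for the algebraic group $\ker(\mathbb T_1\to\mathbb T_2)$. In particular
it is a manifold with finitely many components.

There is a tautological line bundle on $V_\bullet\times\mathcal T$. By
homotopy invariance, its members have only finitely many Chern classes in
$H^2(V_\bullet,\ZZ)$. Among them are the classes $rn\,c_1(L)|_{W_y}$ for
all $n\in I$. So $c_1(L)|_{W_y}$ is torsion.
\end{pf}

\subsection{The Criterion and Its Sharpness}

The $m$-th power of a presentation is $(f_{ij},L_{ij}^m,\theta_{ijk}^m)$.
It presents the gerbe $\fX^{\otimes m}$ on $X_f$.

\begin{theo}\label{theo:criterion}
Consider a presentation in which the $f_{ij}$ are locally isotopic to the
identity, and the classes $c_1(L_{ij})|_{W_y}$ for $\rho(y)\in U_{ij}$.
\begin{itemize}
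\item[(a)] If they all vanish, the presentation is $\Phi$-compatible.
\item[(b)] If some positive power of the presentation is
$\Phi$-compatible, they are all torsion.
\item[(c)] Suppose that $m\geq1$ kills the torsion of every
$H^2(W_y,\ZZ)$; such an $m$ exists if $Y$ is compact. Then the $m$-th
power of the presentation is $\Phi$-compatible if and only if the classes
all vanish in rational cohomology.
\end{itemize}
\end{theo}

\begin{pf}
Part (a) is Proposition \ref{prop:sufficient}. That proposition also shows
that $(f_{ij},\cO)$ is compatible. So if $(f_{ij},L_{ij}^k)$ is compatible
then so is $(1,L_{ij}^k)$, and (b) follows from Proposition
\ref{prop:necessary}. The equivalence in (c) follows from (a) and (b).
Finally, the groups $H^2(W_y,\ZZ)$ are the stalks of the constructible
sheaf $R^2q_*\ZZ_W$ \cite[Chapter VIII]{KS}. For compact $Y$ they are
finitely generated groups of finitely many isomorphism types.
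\end{pf}

\begin{ex}\label{ex:quintic}
Vanishing cannot be weakened to torsion in (a), even under all the
geometric hypotheses of \cite{BB}. Let $X_0$ be the quotient of the Fermat
quintic threefold by the free action $x_k\mapsto\zeta^kx_k$ of the fifth
roots of unity. It has trivial canonical bundle, $h^1(\cO)=h^2(\cO)=0$,
and a line bundle $L$ of order $5$. The ideal sheaf of the diagonal gives
an autoequivalence, a shift of the spherical twist by $\cO_{X_0}$
\cite{ST}. Let $B$ be an elliptic curve, let $X=Y=X_0\times B$, and let
$\cP$ be the ideal sheaf of the diagonal in $X\times_BY$.

The point objects are the ideal sheaves of points in the fibers. Taking
double duals, we see that the line bundle of a compatible pair is trivial
on the fibers. So every compatible gerbe is pulled back from $B$, and is
trivial because $H^2(B,\cO^\times)=0$. Now let $\{n_{ij}\}$ represent a
primitive class $\epsilon\in H^1(B,\ZZ)$, and put $f_{ij}=1$ and
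$L_{ij}=L^{n_{ij}}$. All the Chern classes are torsion. The gerbe has the
non-zero image $\epsilon\otimes L$ in
\[
H^1(B,R^1\pi_*\cO^\times)=H^1(B,\ZZ)\otimes\operatorname{Pic}(X_0),
\]
so it has no compatible presentation at all.
\end{ex}

\begin{ex}\label{ex:enriques}
Torsion cannot be strengthened to vanishing in Proposition
\ref{prop:necessary}. On an Enriques surface $X=Y$ with canonical bundle
$K$, the sheaf
\[
\cP=\ker\bigl((\cO\boxtimes\cO)\oplus(K\boxtimes K)\to\cO_\Delta\bigr)
\]
gives an autoequivalence \cite[\S4]{Yo}. Here $W_y=X$ and
$K\otimes\cP_y\cong\cP_y$. So $K$ is compatible, although $c_1(K)\neq0$.
\end{ex}

\section{General Automorphisms}

In this section $\pi$ is proper, and $b\in B$ is fixed. Then $W\to B$ is
proper and $W\to Y$ is onto, so $\rho$ is proper too. Let $G_b$ be the
group of germs at $b$ of pairs, up to isomorphism, and let $G_b^\Phi$ be
the subgroup of compatible germs. The group $G_b$ acts on isomorphism
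classes of objects supported on $X_b$. By Lemma \ref{lem:pointwise},
Corollary \ref{cor:points} and the properness of $\rho$, the subgroup
$G_b^\Phi$ is the stabilizer of the set
\[
\Sigma=\{\cP_y:y\in Y_b\}.
\]

\subsection{Bounded Orbits}

We call a set of objects {\it bounded} if they all occur in one family,
parametrized by a compact complex space $T$ and supported on
$X_b\times T$.

\begin{prop}\label{prop:bounded}
Let $\Gamma\subset G_b$ be a subgroup. Then $\Gamma\cap G_b^\Phi$ has
finite index in $\Gamma$ if and only if
$\Gamma\Sigma=\bigcup_{\gamma\in\Gamma}\gamma\Sigma$ is bounded.
\end{prop}

\begin{pf}
Each $\gamma\Sigma$ is bounded, being parametrized by $Y_b$. This gives
one direction. Conversely, let $E$ be a family over a compact $T$ which
contains $\Gamma\Sigma$. For $\gamma\in\Gamma$, the set
$T_\gamma=\{t:E_t\in\gamma\Sigma\}$ is Zariski open, and it determines
$\gamma\Sigma$. We must show that there are only finitely many sets
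$T_\gamma$. The Zariski topology of $T$ is Noetherian, so finitely many of
them, say $T_{\gamma_1},\dots,T_{\gamma_r}$, cover all the others. Hence
$\Gamma\Sigma=\gamma_1\Sigma\cup\dots\cup\gamma_r\Sigma$.

Let $C\subset T$ be an irreducible closed analytic subset. Let $C^0$ be
the intersection of $C$ with all those $T_{\gamma_j}$ that meet $C$. It is
dense and Zariski open in $C$. We claim that every $T_\gamma$ which meets
$C$ contains $C^0$.

Given $t\in C^0$, choose $t_n\to t$ with $t_n\in C\cap T_\gamma$. By Lemma
\ref{lem:separation} we may assume that
$\gamma^{-1}E_{t_n}\cong\cP_{y_n}$ with $y_n\to z\in Y_b$. Since
$\gamma\cP_z\in\Gamma\Sigma$, there is a $j$ for which
$\gamma_j^{-1}\gamma\cP_z$ is a point object. By openness, so is
$\gamma_j^{-1}\gamma\cP_{y_n}\cong\gamma_j^{-1}E_{t_n}$ for large $n$.
Thus $T_{\gamma_j}$ meets $C$, and so it contains $t$. Apply Lemma
\ref{lem:separation} to the family $\gamma^{-1}E$ and the pair
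$\gamma_j^{-1}\gamma$. It gives $\gamma^{-1}E_t\cong\cP_z$, which proves
the claim.

Thus $T_\gamma\cap C^0$ is either empty or all of $C^0$. By Noetherian
induction, $T$ has a finite partition such that every $T_\gamma$ is a
union of parts.
\end{pf}

\subsection{The Numerical Criterion}

Assume now that $\pi$ is projective near $b$, with relatively ample line
bundle $H$. For a coherent sheaf $F$ supported on $X_b$, its {\it
numerical class} $[F]$ is the function $N\mapsto\chi(F\otimes N)$ on germs
of line bundles along $X_b$. The group $G_b$ acts on numerical classes.
Put
\[
\nu(F)=\{[F']:F'\subset F\text{ a coherent subsheaf}\},\qquad
\nu(\cP_y)=\bigl(\nu(\cH^i\cP_y)\bigr)_{i\in\ZZ}.
\]

\begin{defi}\label{defi:num}
A germ is numerically $\Phi$-compatible if its action on numerical classes
permutes the set $\{\nu(\cP_y):y\in Y_b\}$. These germs form a group
$G_b^{\rm num}\supset G_b^\Phi$.
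\end{defi}

Let $X_n$ be the $n$-th infinitesimal neighborhood of the fiber $X_b$. It
is a projective scheme, preserved by $G_b$. We call a set of sheaves {\it
limited} if they live on a single $X_n$ and form a bounded family there in
the sense of Grothendieck. Kernels, cokernels and extensions of limited
sets are limited \cite{Gr}. We use Simpson's theorem \cite[Theorem
3.3.7]{HL}: the pure sheaves on $X_n$ with given Hilbert polynomial, and
with maximal slope $\hat\mu_{\max}$ bounded above, form a limited set.
Here the slope of a polynomial $\sum_{k\leq d}a_kx^k/k!$ of degree $d$ is
$a_{d-1}/a_d$.

\begin{lem}\label{lem:limited}
A set of complexes whose cohomology sheaves lie in a fixed finite range of
degrees, and in a limited set, is bounded.
\end{lem}

\begin{pf}
We show that the parameter space can be taken smooth and projective,
though not connected. A limited set of sheaves occurs in a flat family
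over a smooth quasi-projective variety. We extend this family to a
coherent sheaf over a smooth compactification. Using truncation triangles,
it now suffices to consider two families $E',E''$ over a connected smooth
projective $T$, and to parametrize all extensions of $E''_t$ by $E'_t$.

Let $\mathcal R\in\D^+_c(T)$ be the direct image of $\RHom(E'',E')$. Since
$\CC_t$ is perfect, the derived fiber of $\mathcal R$ at $t$ is
$R\Hom(E''_t,E'_t)$. So $\cH^1(\mathcal R)$ has fibers
$\Ext^1(E''_t,E'_t)$ over the dense Zariski open set $T^0$ on which the
$\cH^j(\mathcal R)$ with $j\leq1+\dim T$ are locally free. For $a\gg0$,
Serre's theorems show that the finite dimensional space
\[
A=H^1(T,\mathcal R(a))=\Hom(E'',E'(a)[1])
\]
generates $\cH^1(\mathcal R)(a)$. Over $T\times\mathbb P(A\oplus\CC)$
there is a tautological morphism $E''\boxtimes\cO(-1)\to E'(a)[1]$. Its
shifted cone contains all the extensions with $t\in T^0$. To finish,
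resolve the components of $T\setminus T^0$ and use induction on $\dim T$.
\end{pf}

\begin{theo}\label{theo:numerical}
The group $G_b^\Phi$ has finite index in $G_b^{\rm num}$. In particular,
there is an $m\geq1$ such that $\gamma^m$ is $\Phi$-compatible for every
$\gamma\in G_b$ which acts trivially on numerical classes.
\end{theo}

\begin{pf}
First, the set $\mathcal F=\{\cH^i(\cP_y):y\in Y_b,\ i\in\ZZ\}$ is
limited. Indeed, let $Z\subset Y_b$ be reduced and irreducible, and let
$\cP_Z\in\D^b_c(X\times Z)$ be the restriction of $\cP$. The sheaves
$\cH^i(\cP_Z)$ live on some $X_n\times Z$. Over a dense Zariski open
subset of $Z$ they are flat, with fibers $\cH^i(\cP_y)$. Locally on the
compact space $Z$, they are cokernels of maps between finite sums of
powers of $H$ \cite{GR}. So their fibers form a limited set, and we
conclude by Noetherian induction.

For a sheaf $F$, let $F_d$ be its largest subsheaf of dimension at most
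$d$. The Hilbert polynomial $h_d$ of $F_d$ is the largest one of degree at
most $d$ among subsheaves of $F$. If $d\geq1$ and $F_d/F_{d-1}\neq0$, then
$\hat\mu_{\max}(F_d/F_{d-1})$ is the largest slope of $h-h_{d-1}$, where
$h$ runs over the Hilbert polynomials of $d$-dimensional subsheaves
$F'\subset F$. To see this, replace $F'$ by $F'+F_{d-1}$. Hence $\nu(F)$
determines the Hilbert polynomials and maximal slopes of the pure sheaves
$F_d/F_{d-1}$.

For $F\in\mathcal F$ these pure sheaves form a limited set, since the
filtration of the generic member of a family spreads out to a dense open
set \cite[Proposition 2.3.1]{HL}. So they have finitely many Hilbert
polynomials and bounded maximal slopes. Now let $\gamma\in G_b^{\rm num}$
and $F\in\mathcal F$. The sheaf $\gamma F$ lives on the same $X_n$ as $F$,
and $\nu(\gamma F)=\nu(G)$ for some $G\in\mathcal F$. By Simpson's
theorem, the pure pieces of all the sheaves $\gamma F$ form a limited set.
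Hence so do the sheaves $\gamma F$ themselves. By Lemma \ref{lem:limited},
$G_b^{\rm num}\Sigma$ is bounded, and Proposition \ref{prop:bounded}
applies.
\end{pf}

Example \ref{ex:quintic} shows that the index can be greater than one.

\section{An Application}\label{sec:application}

Let $X$ and $Y$ be reduced and proper over $B$. Suppose that over an open
set $B^\circ$, with dense preimages in $X$ and $Y$, they are dual families
of complex tori and $\cP$ is the Poincar\'e bundle. Apart from the
standing hypothesis that $\Phi$ is an equivalence, nothing is assumed over
$B\setminus B^\circ$. The fibers there may be reducible, non-reduced or of
larger dimension, and $\cP$ may be a complex. For example, one can take
Bridgeland's equivalence \cite{Br1} for a relatively minimal projective
elliptic surface with a section and arbitrary Kodaira fibers.

Let $\mathcal X^0$ and $\mathcal Y^0$ be the sheaves on $B$ of
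automorphisms of $X$ and $Y$ that are locally isotopic to the identity.
Such an automorphism is a translation over $B^\circ$, and is determined by
this translation. So these are sheaves of abelian groups. Classes
$\beta\in H^1(B,\mathcal X^0)$ and $\alpha\in H^1(B,\mathcal Y^0)$ define
Tate--Shafarevich twists $X_\beta$ and $Y_\alpha$.

Say that a line bundle $L$ on $X_U$ has {\it degree zero} if $c_1(L)$
vanishes on every fiber. It then defines a section $\lambda(L)$ of $Y$
over $U\cap B^\circ$. We use the same notation with $X$ and $Y$ exchanged.

\begin{lem}\label{lem:square}
Let $f\in\mathcal X^0(U)$ be translation by $\sigma$, and let $L$ have
degree zero. Then $(f,L)$ is $\Phi$-compatible. If $(g,M)$ is its dual,
then $g$ lies in $\mathcal Y^0(U)$ and is translation by $-\lambda(L)$,
while $M$ has degree zero and $\lambda(M)=\sigma$.
\end{lem}

\begin{pf}
After shrinking $U$ we have $L=\exp(\xi)$, and $f$ lies in a connected
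family $f_t$ containing the identity. The pairs $(f_t,\exp(s\xi))$ form a
family over a connected manifold $T$, and each is compatible by
Proposition \ref{prop:sufficient}. The base change of $\cP$ to $B\times T$
is again an invertible kernel. By Lemma \ref{lem:pointwise}(ii), the whole
family is a compatible pair over $U\times T$. Its dual is a family joining
$(g,M)$ to $(1,\cO)$. So $g\in\mathcal Y^0(U)$, and $M$ has degree zero.
The two formulas need only be checked over $B^\circ$, where they are the
theorem of the square for the Poincar\'e bundle.
\end{pf}

In particular, translation by $\lambda(L)$ always extends across the
singular fibers. We say that a gerbe on $X_\beta$ has {\it type $\alpha$}
if it has a presentation in which the $f_{ij}$ represent $\beta$, the
$L_{ij}$ have degree zero, and the $\lambda(L_{ij})$ represent $\alpha$.
There may be several gerbes of a given type, or none.

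\begin{cor}\label{cor:DP}
For every gerbe ${}_\alpha X_\beta$ of type $\alpha$ on $X_\beta$, there
is a gerbe ${}_\beta Y_\alpha$ of type $\beta$ on $Y_\alpha$ with
\[
\D^b_c({}_\beta Y_\alpha,-1)\cong\D^b_c({}_\alpha X_\beta,1).
\]
Every gerbe of type $\beta$ on $Y_\alpha$ arises in this way.
\end{cor}

\begin{pf}
The inverse $\fX$ of ${}_\alpha X_\beta$ has type $-\alpha$, and
$\D^b_c(\fX,-1)=\D^b_c({}_\alpha X_\beta,1)$. By Lemma \ref{lem:square},
$\fX$ is compatible and its dual has type $\beta$ on $Y_\alpha$. Now apply
Theorem \ref{theo:main}. For the last assertion, make the same
construction with $\cP^\dagger$ and transpose the resulting kernel.
\end{pf}

This is the duality conjectured in \cite{DP}. In comparison with
\cite[Corollary 6.2]{BB}, for these twists we need no bi-extension
structure on $\cP$, no flatness, smoothness or compactness, and no
condition on $H^2(B,\cO^\times)$.

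\section{Conclusions and Open Questions}

The geometric hypotheses of the twisting theorem of \cite{BB} can all be
removed, and for twists isotopic to the identity the hypothesis of
compatibility reduces, up to torsion, to a condition on Chern classes.
Three things are not settled here. First, when the classes
$c_1(L)|_{W_y}$ are torsion but not zero, both outcomes occur, and we have
no test beyond Lemma \ref{lem:pointwise} to decide between them. Second,
for general automorphisms of a non-projective fibration we have only the
criterion of Proposition \ref{prop:bounded}. A K\"ahler version of Theorem
\ref{theo:numerical} would need substitutes for the boundedness results
used in its proof. Third, like \cite{BB}, we treat only gerbes which are
trivial locally on the base.

\begin{thebibliography}{AKW}

\bibitem[AKW]{AKW} B. Antieau, D. Krashen and M. Ward, {\it Derived
categories of torsors for abelian schemes}, Adv. Math. 306 (2017);
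arXiv:1409.2580.

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, {\it
Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[BB]{BB} O. Ben-Bassat, {\it Twisting derived equivalences},
Trans. Amer. Math. Soc. 361 (2009); arXiv:math/0606631.

\bibitem[Br1]{Br1} T. Bridgeland, {\it Fourier--Mukai transforms for
elliptic surfaces}, J. Reine Angew. Math. 498 (1998).

\bibitem[Br2]{Br2} T. Bridgeland, {\it Equivalences of triangulated
categories and Fourier--Mukai transforms}, Bull. London Math. Soc. 31
(1999).

\bibitem[Ca]{Ca} A. C\u{a}ld\u{a}raru, {\it Derived categories of twisted
sheaves on elliptic threefolds}, J. Reine Angew. Math. 544 (2002).

\bibitem[De]{De} P. Deligne, {\it Th\'eorie de Hodge III}, Publ. Math.
IH\'ES 44 (1974).

\bibitem[DP]{DP} R. Donagi and T. Pantev, {\it Torus fibrations, gerbes,
and duality}, with an appendix by D. Arinkin, Mem. Amer. Math. Soc. 193
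(2008); arXiv:math/0306213.

\bibitem[Fr]{Fr} J. Frisch, {\it Points de platitude d'un morphisme
d'espaces analytiques complexes}, Invent. Math. 4 (1967).

\bibitem[GR]{GR} H. Grauert and R. Remmert, {\it Bilder und Urbilder
analytischer Garben}, Ann. of Math. 68 (1958).

\bibitem[Gr]{Gr} A. Grothendieck, {\it Techniques de construction et
th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas
de Hilbert}, S\'eminaire Bourbaki 221 (1961).

\bibitem[HS]{HS} M. Hartlieb and S. Shah, {\it Twisted Arinkin transforms
and derived categories of moduli spaces on Kuznetsov components},
arXiv:2603.11350.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, {\it The geometry of moduli
spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[KS]{KS} M. Kashiwara and P. Schapira, {\it Sheaves on manifolds},
Springer, 1990.

\bibitem[Ka]{Ka} Y. Kawamata, {\it D-equivalence and K-equivalence}, J.
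Differential Geom. 61 (2002).

\bibitem[LO]{LO} M. Lieblich and M. Olsson, {\it Derived equivalences over
base schemes and support of complexes}, arXiv:2208.14378.

\bibitem[Ol]{Ol} M. Olsson, {\it Twisted derived categories and Rouquier
functors}, arXiv:2501.05599.

\bibitem[RR]{RR} J.-P. Ramis and G. Ruget, {\it Complexe dualisant et
th\'eor\`emes de dualit\'e en g\'eom\'etrie analytique complexe}, Publ.
Math. IH\'ES 38 (1970).

\bibitem[RRV]{RRV} J.-P. Ramis, G. Ruget and J.-L. Verdier, {\it Dualit\'e
relative en g\'eom\'etrie analytique complexe}, Invent. Math. 13 (1971).

\bibitem[Ro]{Ro} R. Rouquier, {\it Automorphismes, graduations et
cat\'egories triangul\'ees}, J. Inst. Math. Jussieu 10 (2011).

\bibitem[ST]{ST} P. Seidel and R. Thomas, {\it Braid group actions on
derived categories of coherent sheaves}, Duke Math. J. 108 (2001).

\bibitem[Yo]{Yo} K. Yoshioka, {\it Twisted stability and Fourier--Mukai
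transform I}, Compositio Math. 138 (2003).

\end{thebibliography}
\end{document}
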